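\documentclass[a4paper,12pt]{amsart}
\usepackage[hmargin=2.5cm,vmargin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propos}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\LL}{\mathcal L}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Cr}{Cr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title[Finite subgroups of $\Cr_3(\QQ)$]{A short proof of an explicit bound for finite subgroups of the Cremona group of rank 3 over $\QQ$}
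\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Zaitsev's bound for finite groups of birational automorphisms of geometrically rationally connected threefolds over $\QQ$. The proof needs no rational point and gives a smaller constant.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a real number $t\geqslant 1$, let $W(t)$ be the least common multiple of the prime powers $q$ with $\varphi(q)\leqslant t$. In these terms, Minkowski's classical bound reads as follows.

\begin{theorem}[\cite{Min}]\label{theo: Minkowski}
The order of a finite subgroup of $\GL_n(\QQ)$ divides
$$W(n)\,W(n/2)\cdots W(n/n).$$
\end{theorem}

Serre~\cite{Ser} found a bound of this kind for the Cremona group $\Cr_2(\QQ)=\Bir(\PP^2_\QQ)$ and asked about higher dimensions. Prokhorov and Shramov~\cite{PS14} showed that the finite subgroups of $\Cr_3(\QQ)$ have bounded order, without giving a constant. An explicit constant was found by Zaitsev.

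\begin{theorem}[{\cite[Theorem 1.4]{Zai}}]\label{theo: Zaitsev}
If $X$ is a geometrically rationally connected threefold over $\QQ$ with $X(\QQ)\neq\varnothing$, then every finite subgroup $G\subset\Bir(X)$ satisfies
$$|G|\leqslant 24\,103\,053\,950\,976\,000.$$
\end{theorem}

The proof in~\cite{Zai}, the only one known to us, goes through del Pezzo surfaces and Gorenstein Fano threefolds family by family. It also requires a long study of Schur's bound for number fields of degree at most $15$. Since then, Haution~\cite{Hau} has bounded the $p$-subgroups for each given prime $p$, and Loginov~\cite{Log} has bounded $|G|$ in terms of the exponent of $G$. Neither of these two results says which primes can divide $|G|$, and we do not use them.

We call a field $K$ \emph{admissible} if it is finitely generated over $\QQ$ and $\QQ$ is algebraically closed in $K$. The following statement contains Theorem~\ref{theo: Zaitsev}.

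\begin{theorem}\label{theo: main}
Let $X$ be a geometrically rationally connected threefold over an admissible field, for instance over $\QQ$. Then every finite subgroup $G\subset\Bir(X)$ satisfies
$$|G|<10^{14}.$$
\end{theorem}

The main tool is a version of Theorem~\ref{theo: Minkowski} for polarized varieties (Proposition~\ref{prop: polarized}). For a Gorenstein Fano threefold it says that $|G|$ divides
$$(-K_X)^3\cdot W(r)\,W(r/2)\,W(r/3),$$
so that only three of Minkowski's factors remain. If $|-K_X|$ is base point free, one may take $r=h^0(X,-K_X)$. If $X$ is smooth with torsion free cohomology, one may take for $r$ the sum of the Betti numbers. The first number is at most $15$ when $(-K_X)^3\leqslant24$, and the second is at most $14$ when $(-K_X)^3>24$. In all remaining cases the singular points or the base locus provide a short orbit, and a rough estimate on a tangent space is enough. Thus no family has to be studied on its own, and no classification of $G$-Fano threefolds is needed. The same proposition handles all conics and del Pezzo surfaces at once.

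We share with~\cite{Zai} the following standard inputs: the equivariant minimal model program, the basic theory of terminal singularities, Namikawa's smoothing, the description of the base locus of $|-K_X|$, and the table of smooth Fano threefolds, from which we take only Theorem~\ref{theo: table}. We add three classical results: Smith's inequality, the Artin--Mumford criterion, and Jordan's theorem for $\GL_4(\CC)$ with its known constant. No statement proved in~\cite{Zai} is used.

Several ideas are borrowed. The reduction to Mori fiber spaces and the use of singular points and their index one covers follow~\cite{PS17} and~\cite{Zai}. The anticanonical base locus is used in a similar way in~\cite[\S5]{Zai} for genus $7$. Lemma~\ref{lemma: divisibility} refines the familiar descent of a power of a line bundle to $X/G$, compare~\cite[Lemma 2.3]{Zh}. The link between degrees of invariants and dimensions of eigenspaces is modelled on Springer's theory for reflection groups~\cite{Spr}.

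Section~\ref{sect: bounds} contains the two general estimates. They are applied to Mori fiber spaces over a curve or a surface in Section~\ref{sect: MFS}, to non-Gorenstein Fano threefolds in Section~\ref{sect: non-Gorenstein}, and to Gorenstein ones in Section~\ref{sect: Gorenstein}, which ends with the proof of Theorem~\ref{theo: main}.

Throughout, $K$ is an admissible field with a fixed embedding $\overline K\subset\CC$. Varieties are geometrically integral, and $\overline X=X\otimes_K\overline K$. Note that the function field of a variety over $K$ is again admissible. Cyclotomic polynomials remain irreducible over $K$, because the coefficients of a monic factor are algebraic over $\QQ$. We write $\varphi$ for Euler's function. The empty set has negative dimension.

\section{Bounds for linear groups and polarized varieties}\label{sect: bounds}

We start with linear groups. The following form of Jordan's theorem is read off from Blichfeldt's list~\cite[Chapter VII]{Bli}.

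\begin{theorem}[{see \cite[Lemma 2.4.1]{PS17}}]\label{theo: Jordan}
Every finite subgroup of $\GL_4(\CC)$ has an abelian subgroup of index at most $960$.
\end{theorem}

\begin{cor}\label{cor: linear}
Let $F/K$ be an extension of degree at most $N$, where $N\leqslant24$. Then a finite subgroup of $F^\times$ has order at most $5N$, and a finite subgroup of $\GL_4(F)$ has order at most $960\,(5N)^4$.
\end{cor}

\begin{proof}
Suppose that an extension of $F$ of degree $e\leqslant4$ contains a root of unity of order $w$. Then $\varphi(w)\leqslant eN<480=\varphi(2\cdot3\cdot5\cdot7\cdot11)$, so $w$ has at most four prime divisors. Hence
\begin{equation}\label{eq: roots}
w\leqslant\tfrac21\cdot\tfrac32\cdot\tfrac54\cdot\tfrac76\cdot\varphi(w)\leqslant 5eN\leqslant(5N)^e.
\end{equation}
For $e=1$ this is the first claim.

Let $A\subset\GL_4(F)$ be a finite abelian group. Decompose $F^4$ into irreducible $F[A]$-modules $V_i$ of dimensions $e_i$. The image of $F[A]$ in $\End(V_i)$ is a field of degree $e_i$ over $F$. So the image of $A$ in $\GL(V_i)$ is cyclic, of order at most $(5N)^{e_i}$ by~\eqref{eq: roots}. Thus $|A|\leqslant(5N)^4$, and Theorem~\ref{theo: Jordan} gives the second claim.
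\end{proof}

Now let a finite group $G$ act on a variety $X$, and let $\LL$ be a $G$-linearized line bundle. An element $g\in G$ acts on the fiber of $\LL$ over each of its fixed points by a root of unity. We call it the \emph{weight} of $g$ at that point. The weight is locally constant on the fixed locus.

\begin{lemma}\label{lemma: divisibility}
Let $X$ be a projective variety of dimension $n$ over $\overline K$, let $G\subset\Aut(X)$ be a finite group, and let $\LL$ be an ample $G$-linearized line bundle. Let $m_0,\dots,m_{n-1}$ be positive integers with the following property: if $g\in G$ fixes pointwise a subvariety $Z$ of dimension $j<n$, then the order of the weight of $g$ along $Z$ divides $m_j$. Then $|G|$ divides $m_0\cdots m_{n-1}\cdot(\LL^n)$.
\end{lemma}

\begin{proof}
We will find $n$ invariant divisors whose intersection is a finite union of free orbits.

For $i<n$, let $B_i$ be the set of points $x$ whose stabilizer acts nontrivially on the fiber $\LL_x^{\otimes m_i}$. It is a finite union of connected components of fixed loci of elements of $G$, so it is closed. Let $B_n$ be the set of points with nontrivial stabilizer, and put $B_{n+1}=X$. Then $\dim B_i<i$ for all $i$; for $i<n$ this is the hypothesis.

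Starting from $Y_0=X$, we construct $G$-invariant closed subsets $Y_0\supset\dots\supset Y_n$ with
\begin{equation}\label{eq: induction}
\dim(Y_j\cap B_i)<i-j\qquad\text{for } j\leqslant i\leqslant n+1.
\end{equation}
Suppose that $Y_j$ is constructed and $j<n$. Choose a finite $G$-invariant set $\Sigma\subset Y_j$ that meets every irreducible component of every $Y_j\cap B_i$ with $i>j$. Choose an integer $a_j$, coprime to $|G|$ and so large that the restriction map
$$H^0\big(X,\LL^{\otimes a_jm_j}\big)\longrightarrow\bigoplus_{x\in\Sigma}\LL_x^{\otimes a_jm_j}$$
is surjective. By~\eqref{eq: induction} the set $Y_j\cap B_j$ is empty, so the stabilizer of each $x\in\Sigma$ acts trivially on the corresponding summand. Hence the direct sum contains a $G$-invariant vector with all components nonzero. Lifting this vector and averaging over $G$, we get an invariant section that vanishes at no point of $\Sigma$. Let $D_j$ be its divisor. Then $Y_{j+1}=Y_j\cap D_j$ satisfies~\eqref{eq: induction}.

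For $j=n$, condition~\eqref{eq: induction} says that $Y_n=D_0\cap\dots\cap D_{n-1}$ is finite and that $G$ acts freely on it. Local intersection multiplicities are constant along orbits. Therefore $|G|$ divides
$$D_0\cdots D_{n-1}=a_0\cdots a_{n-1}\cdot m_0\cdots m_{n-1}\cdot(\LL^n),$$
and the factors $a_j$ can be dropped.
\end{proof}

To find suitable $m_j$, we count components of fixed loci. One of the two ways to do this is Smith's inequality.

\begin{theorem}[{see \cite[Chapter III, \S4]{Bre}}]\label{theo: Smith}
Let $g$ be a diffeomorphism of a compact manifold $M$ whose order is a power of a prime $p$. Then $\dim H^*(M^g,\FF_p)\leqslant\dim H^*(M,\FF_p)$.
\end{theorem}

This is usually stated for $g$ of order $p$. The general case follows by induction, since $g$ acts on $M^{g^p}$ with order dividing $p$.

\begin{propos}\label{prop: polarized}
Let $X$ be a projective variety of dimension $n$ over $K$, let $G\subset\Aut(X)$ be a finite group, and let $\LL$ be an ample $G$-linearized line bundle on $X$. Let $r$ be an integer such that at least one of the following holds:
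\begin{enumerate}
\item[(a)] $\LL$ is globally generated and $h^0(X,\LL)\leqslant r$;
\item[(b)] $X$ is smooth and $H^*(X(\CC),\ZZ)$ is torsion free of rank at most $r$.
\end{enumerate}
Then $|G|$ divides $(\LL^n)\cdot W(r)\,W(r/2)\cdots W(r/n)$.
\end{propos}

\begin{proof}
Suppose that $g\in G$ fixes pointwise a subvariety $Z\subset\overline X$ of dimension $j$. Let $p$ be a prime dividing the order of the weight of $g$ along $Z$, and let $q$ be the $p$-part of this order. It is enough to show that
\begin{equation}\label{eq: count}
(j+1)\,\varphi(q)\leqslant r,
\end{equation}
for then Lemma~\ref{lemma: divisibility} applies with $m_j=W(r/(j+1))$.

Replacing $g$ by a power, we may assume that its order is a power of $p$ and that its weight along $Z$ has order $q$. For a primitive $q$-th root of unity $\zeta$, let $X_\zeta\subset\overline X^{\,g}$ be the set of fixed points of weight $\zeta$. These $\varphi(q)$ sets are disjoint, and they are open and closed in $\overline X^{\,g}$. Since $g$ and its action on $\LL$ are defined over $K$, we have $\sigma(X_\zeta)=X_{\sigma(\zeta)}$ for $\sigma\in\Gal(\overline K/K)$. As $K$ is admissible, the Galois group permutes the $X_\zeta$ transitively. One of them contains $Z$, so all of them have dimension at least $j$.

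In case (a), decompose $H^0(\overline X,\LL)$ into eigenspaces $V_\lambda$ of $g$. The sections in $V_\lambda$ vanish on $X_\zeta$ unless $\lambda=\zeta$. Hence the sections in $V_\zeta$ have no common zero on $X_\zeta$. Since $\LL$ is ample, this forces $\dim V_\zeta\geqslant j+1$. Summing over $\zeta$ gives~\eqref{eq: count}.

In case (b), each $X_\zeta$ is smooth and projective, so its Betti numbers $b_0,b_2,\dots,b_{2j}$ are positive. Hence $\dim H^*(X_\zeta(\CC),\FF_p)\geqslant j+1$. Summing over $\zeta$ and applying Theorem~\ref{theo: Smith} gives~\eqref{eq: count}.
\end{proof}

We will always take $\LL=\OO_X(-K_X)$ with its natural linearization. The values of $W$ that we need are
\begin{gather*}
W(2)=12,\qquad W(5)=W(11/2)=120,\qquad W(15/2)=2520,\\
W(11)=55\,440,\qquad W(15)=720\,720.
\end{gather*}

\section{$G$-Mori fiber spaces with base of positive dimension}\label{sect: MFS}

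We use the equivariant minimal model program in the following form.

\begin{theorem}[{see \cite[\S3]{PS14}, \cite{Pro}}]\label{theo: MMP}
Let $X'$ be a geometrically rationally connected variety of dimension $2$ or $3$ over a field of characteristic $0$, and let $G\subset\Bir(X')$ be a finite group. Then $X'$ is $G$-equivariantly birational to a projective variety $X$ with terminal singularities and a faithful regular action of $G$, which is a $G$-Mori fiber space. In particular, there is a $G$-equivariant morphism $f\colon X\to B$ onto a normal projective variety such that $f_*\OO_X=\OO_B$, $\dim B<\dim X$, and $-K_X$ is $f$-ample.
\end{theorem}

Suppose that the ground field is $K$ and $\dim B>0$. The base $B$ is geometrically rationally connected, so it is a smooth conic if it is a curve. Terminal singularities occur in codimension at least $3$. Hence the generic fiber $X_\eta$ is a smooth conic or a smooth del Pezzo surface over the admissible field $K(B)$. The action on $B$ gives an exact sequence
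\begin{equation}\label{eq: fibration}
1\to G_\eta\to G\to G_B\to1,\qquad G_\eta\subset\Aut(X_\eta),\quad G_B\subset\Aut(B).
\end{equation}

\begin{lemma}\label{lemma: low dimension}
Over an admissible field the following bounds hold.
\begin{enumerate}
\item A finite group of automorphisms of a smooth conic has order at most $24$.
\item A finite group of birational automorphisms of a geometrically rationally connected surface has order less than $6\cdot10^7$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a conic, Proposition~\ref{prop: polarized}(b) with $r=2$ gives the bound $2\cdot W(2)=24$.

For a surface, apply Theorem~\ref{theo: MMP}. If $B$ is a curve, then $|G|\leqslant24^2$ by~\eqref{eq: fibration}. Otherwise $X$ is a smooth del Pezzo surface, so $\overline X$ is $\PP^1\times\PP^1$ or a blow up of $\PP^2$ in at most $8$ points. Thus $K_X^2\leqslant9$, and Proposition~\ref{prop: polarized}(b) applies with $r=11$. It gives $|G|\leqslant9\cdot55\,440\cdot120<6\cdot10^7$.
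\end{proof}

\begin{cor}\label{cor: fibrations}
Let $f\colon X\to B$ be a $G$-Mori fiber space over $K$ as in Theorem~\ref{theo: MMP}, with $\dim X=3$ and $\dim B>0$. Then $|G|<24\cdot6\cdot10^7<10^{10}$.
\end{cor}

\begin{proof}
One of $X_\eta$ and $B$ is a smooth conic, and the other is a geometrically rationally connected surface. Apply Lemma~\ref{lemma: low dimension} to both ends of~\eqref{eq: fibration}.
\end{proof}

\section{Non-Gorenstein Fano threefolds}\label{sect: non-Gorenstein}

We first bound groups that have a short orbit. This will also be used in the next section.

\begin{definition}
Let a finite group $G$ act on a variety $X$ over $K$. A point $P\in X(\overline K)$ is \emph{$N$-small} if it is defined over an extension of $K$ of degree at most $N$ and its $G$-orbit has at most $N$ elements.
\end{definition}

If a subset of $X(\overline K)$ with at most $N$ elements is stable under both $G$ and $\Gal(\overline K/K)$, then all its points are $N$-small.

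We recall three standard facts about varieties over $\overline K$.
\begin{itemize}
\item A finite group that acts faithfully on a variety and fixes a point acts faithfully on the Zariski tangent space at that point, see~\cite[Lemma 2.1.2]{PS17}.
\item A three-dimensional terminal point of index $1$ is smooth or a hypersurface singularity, so its tangent space has dimension at most $4$, see~\cite[\S3]{Reid}.
\item The index one cover of a neighborhood of a three-dimensional terminal point $P$ is normal and has a single point over $P$. That point is terminal of index $1$, see~\cite[\S3]{Reid}.
\end{itemize}

\begin{lemma}\label{lemma: small point}
Let $X$ be a projective terminal threefold over $K$, and let $G\subset\Aut(X)$ be a finite group. Suppose that $X$ has an $N$-small point $P$, where $N\leqslant24$. Then $|G|\leqslant960\,N(5N)^5$. If $K_X$ is Cartier at $P$, then $|G|\leqslant960\,N(5N)^4$.
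\end{lemma}

\begin{proof}
Let $F$ be the field of definition of $P$. The stabilizer $G_P$ has index at most $N$ in $G$. If $K_X$ is Cartier at $P$, then the action on $T_PX_F$ embeds $G_P$ into $\GL_4(F)$, and Corollary~\ref{cor: linear} gives the claim.

In general, let $m$ be the index of $P$. The group $G_P$ acts on the fiber of $\OO_{X_F}(mK_X)$ at $P$ by a character $G_P\to F^\times$. Its kernel $H$ has index at most $5N$ in $G_P$ by Corollary~\ref{cor: linear}. Averaging a local generator of $\OO_{X_F}(mK_X)$ over $H$ does not change its value at $P$. So this sheaf has an $H$-invariant generator $s$ on some $H$-invariant neighborhood $U\subset X_F$ of $P$. Form the index one cover
$$\widetilde U=\Spec_U\bigoplus_{i=0}^{m-1}\OO_U(iK_U),$$
with multiplication given by the identification $\OO_U(mK_U)\simeq\OO_U$, $s\mapsto1$. It is defined over $F$. Since $s$ is invariant, the action of $H$ on $U$ lifts to an action on $\widetilde U$ over $F$. The geometric point over $P$ is unique, so it is defined over $F$ and fixed by $H$. It is terminal of index $1$, and therefore $H$ embeds into $\GL_4(F)$. Thus $|G|\leqslant N\cdot5N\cdot960\,(5N)^4$ by Corollary~\ref{cor: linear}.
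\end{proof}

\begin{propos}\label{prop: non-Gorenstein}
Let $X$ be a terminal non-Gorenstein Fano threefold over $K$, and let $G\subset\Aut(X)$ be a finite group. Then $|G|<6\cdot10^{13}$.
\end{propos}

\begin{proof}
Since $\chi(\OO_{\overline X})=1$, the orbifold Riemann--Roch formula~\cite[Corollary 10.3]{Reid} reads
$$24=-K_{\overline X}\cdot c_2(\overline X)+\sum_\alpha\Big(r_\alpha-\frac1{r_\alpha}\Big),$$
where $r_\alpha\geqslant2$ are the indices of the points in the basket of $\overline X$. One has $-K_{\overline X}\cdot c_2(\overline X)\geqslant0$ by~\cite[Theorem 1.2]{KMMT}. Each non-Gorenstein point contributes at least $3/2$ to the sum, so $\overline X$ has at most $16$ such points. They are $16$-small, and Lemma~\ref{lemma: small point} gives $|G|\leqslant960\cdot16\cdot80^5<6\cdot10^{13}$.
\end{proof}

\section{Gorenstein Fano threefolds}\label{sect: Gorenstein}

We need the following known properties of these threefolds.

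\begin{theorem}\label{theo: Gorenstein}
Let $X$ be a terminal Gorenstein Fano threefold over $\CC$.
\begin{enumerate}
\item One has $h^0(X,-K_X)=\frac12(-K_X)^3+3$.
\item The base locus of $|-K_X|$ is empty, a single point, or a smooth rational curve.
\item The threefold $X$ deforms to a smooth Fano threefold $X'$ with $(-K_{X'})^3=(-K_X)^3$, and $X$ has at most $20-\rho(X')+h^{1,2}(X')$ singular points.
\end{enumerate}
\end{theorem}

Here (1) is Riemann--Roch with Kawamata--Viehweg vanishing, (2) is due to Shin~\cite{Shin} (see also~\cite[\S3]{JR}), and (3) is due to Namikawa~\cite[Theorems 11 and 13]{Nam}.

\begin{theorem}[{see the tables in \cite[Chapter 12]{IP} and \cite{MM}}]\label{theo: table}
Let $X$ be a smooth Fano threefold over $\CC$ with $(-K_X)^3>24$. Then $X$ is rational, $(-K_X)^3\leqslant64$, and
$$\rho(X)+h^{1,2}(X)\leqslant6.$$
\end{theorem}

To check the last inequality in the tables, note that $\rho\leqslant6$ in this range of degrees. The families in this range with $h^{1,2}\neq0$ are 3-9, where $h^{1,2}=3$; 1-14 and 2-19, where $h^{1,2}=2$; and 2-23, 2-25, 2-28, 3-11, 3-14 and 4-2, where $h^{1,2}=1$. The first number in each label is $\rho$.

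\begin{propos}\label{prop: Gorenstein}
Let $X$ be a terminal Gorenstein Fano threefold over $K$, and let $G\subset\Aut(X)$ be a finite group. Then $|G|<2\cdot10^{13}$.
\end{propos}

\begin{proof}
If $X$ has a $24$-small point, then $|G|\leqslant960\cdot24\cdot120^4<10^{13}$ by Lemma~\ref{lemma: small point}. Assume that it has none. We claim that Proposition~\ref{prop: polarized} applies with $r=15$.

Suppose that $(-K_X)^3\leqslant24$. The base locus of $|-K_X|$ is $G$-invariant and defined over $K$. It is not a single point, since that point would be $1$-small. Nor is it a form of $\PP^1$. Indeed, such a curve is a conic, so it has a point of degree at most $2$, and this point would be $24$-small by Lemma~\ref{lemma: low dimension}(1). By Theorem~\ref{theo: Gorenstein}(1) and (2), the system $|-K_X|$ is therefore base point free and $h^0(X,-K_X)\leqslant15$. This is condition~(a).

Suppose that $(-K_X)^3>24$. By Theorem~\ref{theo: Gorenstein}(3) and Theorem~\ref{theo: table}, the threefold $\overline X$ has at most $20-1+5=24$ singular points. They would be $24$-small, so $X$ is smooth. By Theorem~\ref{theo: table}, the sum of the Betti numbers of $X(\CC)$ is $2+2\rho+2h^{1,2}\leqslant14$, and $X_\CC$ is rational. Hence $X(\CC)$ is simply connected, and $H^3(X(\CC),\ZZ)$ is torsion free by~\cite[Proposition 1]{AM}. By Poincar\'e duality and universal coefficients, all of $H^*(X(\CC),\ZZ)$ is torsion free. This is condition~(b).

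In both cases $(-K_X)^3\leqslant64$, so
\[
|G|\leqslant64\cdot W(15)\,W(15/2)\,W(5)=64\cdot720\,720\cdot2520\cdot120<2\cdot10^{13}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo: main}]
By Theorem~\ref{theo: MMP} we may assume that $G\subset\Aut(X)$ and that $X\to B$ is a $G$-Mori fiber space. If $\dim B>0$, apply Corollary~\ref{cor: fibrations}. If $B$ is a point, then $X$ is a terminal Fano threefold, and Proposition~\ref{prop: non-Gorenstein} or Proposition~\ref{prop: Gorenstein} applies. In every case $|G|<10^{14}$.
\end{proof}

\begin{thebibliography}{KMMT}

\bibitem[AM]{AM} M.~Artin, D.~Mumford, \emph{Some elementary examples of unirational varieties which are not rational}, Proc. London Math. Soc. (3) \textbf{25} (1972), 75--95.

\bibitem[Bli]{Bli} H.\,F.~Blichfeldt, \emph{Finite collineation groups}, University of Chicago Press, 1917.

\bibitem[Bre]{Bre} G.\,E.~Bredon, \emph{Introduction to compact transformation groups}, Academic Press, 1972.

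\bibitem[Hau]{Hau} O.~Haution, \emph{Essential $p$-dimension and Chern numbers}, arXiv:2608.08877.

\bibitem[IP]{IP} V.\,A.~Iskovskikh, Yu.\,G.~Prokhorov, \emph{Fano varieties}, Algebraic geometry V, Encyclopaedia Math. Sci. \textbf{47}, Springer, 1999.

\bibitem[JR]{JR} P.~Jahnke, I.~Radloff, \emph{Gorenstein Fano threefolds with base points in the anticanonical system}, Compos. Math. \textbf{142} (2006), 422--432.

\bibitem[KMMT]{KMMT} J.~Koll\'ar, Y.~Miyaoka, S.~Mori, H.~Takagi, \emph{Boundedness of canonical $\QQ$-Fano 3-folds}, Proc. Japan Acad. Ser. A \textbf{76} (2000), 73--77.

\bibitem[Log]{Log} K.~Loginov, \emph{Finite abelian groups acting on rationally connected threefolds III: Classification}, arXiv:2611.28885.

\bibitem[Min]{Min} H.~Minkowski, \emph{Zur Theorie der positiven quadratischen Formen}, J. Reine Angew. Math. \textbf{101} (1887), 196--202.

\bibitem[MM]{MM} S.~Mori, S.~Mukai, \emph{Classification of Fano 3-folds with $B_2\geqslant2$}, Manuscripta Math. \textbf{36} (1981), 147--162; erratum, \textbf{110} (2003), 407.

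\bibitem[Nam]{Nam} Y.~Namikawa, \emph{Smoothing Fano 3-folds}, J. Algebraic Geom. \textbf{6} (1997), 307--324.

\bibitem[Pro]{Pro} Yu.~Prokhorov, \emph{Equivariant minimal model program}, Russian Math. Surveys \textbf{76} (2021), 461--542.

\bibitem[PS14]{PS14} Yu.~Prokhorov, C.~Shramov, \emph{Jordan property for groups of birational selfmaps}, Compos. Math. \textbf{150} (2014), 2054--2072.

\bibitem[PS17]{PS17} Yu.~Prokhorov, C.~Shramov, \emph{Jordan constant for Cremona group of rank 3}, Mosc. Math. J. \textbf{17} (2017), 457--509.

\bibitem[Reid]{Reid} M.~Reid, \emph{Young person's guide to canonical singularities}, Proc. Sympos. Pure Math. \textbf{46}, Part~1 (1987), 345--414.

\bibitem[Ser]{Ser} J.-P.~Serre, \emph{A Minkowski-style bound for the orders of the finite subgroups of the Cremona group of rank 2 over an arbitrary field}, Mosc. Math. J. \textbf{9} (2009), no.~1.

\bibitem[Shin]{Shin} K.-H.~Shin, \emph{3-dimensional Fano varieties with canonical singularities}, Tokyo J. Math. \textbf{12} (1989), 375--385.

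\bibitem[Spr]{Spr} T.\,A.~Springer, \emph{Regular elements of finite reflection groups}, Invent. Math. \textbf{25} (1974), 159--198.

\bibitem[Zai]{Zai} A.\,V.~Zaitsev, \emph{Finite subgroups of Cremona group of rank 3 over the field of rational numbers}, arXiv:2602.06162.

\bibitem[Zh]{Zh} D.-Q.~Zhang, \emph{Small bound for birational automorphism groups of algebraic varieties} (with an appendix by Y.~Kawamata), arXiv:math/0609083.

\end{thebibliography}
\end{document}
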